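\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Weak-strong uniqueness through small trial functions]
{Weak-strong uniqueness through small trial functions, for dissipative solutions of the curve-shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenier and Duan defined dissipative solutions of the curve-shortening flow in any codimension and proved a weak-strong uniqueness theorem for them. We give a more elementary proof. The original argument maximizes over a trial function and estimates the resulting convex function of measures. We let the trial function tend to zero instead, and both conclusions of the theorem are read from one scalar inequality. We also prove their convexity and compactness theorem, and we recover the inequality that defines dissipative solutions from the Taylor expansion of a quadratic polynomial.
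\end{abstract}
\maketitle

\section*{Introduction}

Generalized solutions of an evolution equation are often defined by a family of inequalities indexed by trial functions. Lions' dissipative solutions of the Euler equations \cite{Li} are a well known instance. To get an equation back from such a family, one may look for the best trial function, or one may use very small ones and keep only the first order term. This note applies the second method to the curve-shortening flow.

On the torus $\T^d=(\R/\mathbb{Z})^d$, the Eulerian form of this flow is
\begin{equation}\label{cons}
\begin{gathered}
\partial_\theta B+\nabla\cdot\Big(\frac{B\otimes P-P\otimes B}{|B|}\Big)=0,\\
P=\nabla\cdot\Big(\frac{B\otimes B}{|B|}\Big),\qquad \nabla\cdot B=0.
\end{gathered}
\end{equation}
Its non-conservative form, for the unit tangent $b=B/|B|$ and the velocity $v=P/|B|$, is
\begin{equation}\label{noncons}
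\partial_\theta b+(v\cdot\nabla)b=(b\cdot\nabla)v+|v|^2b,\qquad v=(b\cdot\nabla)b.
\end{equation}
Fix $T>0$, and write $Q_\theta=[0,\theta]\times\T^d$ and $Q=Q_T$. Given fields $b^*,v^*$ on $Q$ with $|b^*|=1$, set
\begin{align*}
\eta&=|B|-B\cdot b^*,\\
L_1&=|v^*|^2-(b^*\cdot\nabla)(b^*\cdot v^*),\\
L_2&=-\partial_\theta b^*-(v^*\cdot\nabla)b^*+(b^*\cdot\nabla)v^*+L_1b^*,\\
L_3&=(b^*\cdot\nabla)b^*-v^*.
\end{align*}
The definition and the two theorems below are due to Brenier and Duan \cite{BD}.

\begin{definition}\label{def}
Let $B$ be a weak-* continuous map from $[0,T]$ to the finite $\R^d$-valued measures on $\T^d$, and let $P$ be a finite $\R^d$-valued measure on $Q$. The pair $(B,P)$ is a dissipative solution starting from $B_0$ when the following hold.

\smallskip\noindent
i) $B(0)=B_0$, and $\nabla\cdot B=0$ as a distribution.

\smallskip\noindent
ii) The norm of $B$ in $C^{1/2}([0,T],C^1(\T^d)')$ is at most $K$ and the mass of $P$ is at most $K'$, where $K,K'$ are fixed constants determined by $T$ and $\int|B_0|$.

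\smallskip\noindent
iii) For every $\lambda>0$, all trial functions $b^*,v^*,A:Q\to\R^d$ with $|b^*|=1$ and $|A|\le\lambda$, every $r\ge c^*+\lambda^2/2+\lambda\|v^*\|_\infty$ and every $\theta\in[0,T]$,
\begin{multline}\label{diss}
e^{-r\theta}\int\eta(\theta)+\int_{Q_\theta}e^{-r\sigma}\Big[P\cdot(A-L_3)
+\Big(r-c^*-\frac{A\cdot(A+2v^*)}{2}\Big)\eta\\
-B\cdot\Big(L_2+b^*\,\frac{A\cdot(A+2v^*)}{2}\Big)\Big]\le\int\eta(0).
\end{multline}
Here $\sigma$ is the time variable in $Q_\theta$, and $c^*$ is a constant attached to $(b^*,v^*)$.
\end{definition}

The value of $c^*$ is not written out in \cite{BD}. Our proofs work for any value, and a suitable one is computed in the Appendix. We take trial functions of class $C^1$; Remark 1 covers the case where only $C^\infty$ ones are allowed.

\begin{theorem}\label{thm1}
The dissipative solutions starting from a given $B_0$ form a convex set, possibly empty, which is compact in the weak-* topology of measures.
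\end{theorem}

Our main concern is the weak-strong uniqueness theorem:

\begin{theorem}\label{thm2}
Suppose that $(b,v)\in C^1(Q;\R^d\times\R^d)$ solves \eqref{noncons}, with $|b|=1$. If $(B,P)$ is a dissipative solution and $B(0)=|B(0)|\,b(0)$, then $B(\theta)=|B(\theta)|\,b(\theta)$ for every $\theta\in[0,T]$, and $P=|B|\,v$ as measures on $Q$.
\end{theorem}

In \cite{BD}, the identity $B=|B|b$ comes from the choice $(b^*,v^*,A)=(b,v,0)$, and we keep that step. The effort there goes into $P=|B|v$. Maximizing \eqref{diss} over $A$ produces the truncated Legendre transform
\[
K_\lambda(\rho,Z)=\frac{|Z|^2-(|Z|-\lambda\rho)_+^2}{2\rho}.
\]
It is extended to measures by the theory of Demengel and Temam \cite{DT}, and the proof then uses a duality formula, a Jensen inequality and a pointwise lower bound for $K_\lambda$. In the companion paper \cite{BD2}, on a related system, a convex function of measures is part of the definition itself.

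The proof below needs none of these tools. For $(b^*,v^*)=(b,v)$, inequality \eqref{diss} says that a quadratic functional of $A$ has a local maximum at $A=0$. Its linear part must then vanish, and this linear part is $P-|B|v$, up to a positive weight. The device is classical: it is the last step of Minty's trick \cite{Mi}, and test functions are also rescaled in the theory of energy-variational solutions \cite{EL}. Our contribution is to notice that it suffices here.

For Theorem \ref{thm1} we follow the plan of \cite{BD}. We shorten the mass estimate and write out the passage to the limit, which is only asserted there. As in \cite{BD}, existence of solutions is not discussed.

Both proofs are in Section \ref{main} and use only Definition \ref{def}. The Appendix, on which they do not depend, shows why smooth solutions satisfy \eqref{diss}. In \cite{BD} this inequality is reached through a long computation for relativistic strings, a change of time and a formal limit. Here it comes from one Taylor expansion. Functionals like $\int\eta$ were used earlier by Jerrard and Smets \cite{JS} for the binormal flow, and they underlie the later uniqueness theory for mean curvature flow in \cite{FHLS,La}.

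\section{Analysis of dissipative solutions}\label{main}

\subsection{The relative entropy inequality, regrouped}

A weak-* continuous curve of measures on $[0,T]$ has bounded mass. Hence $B$, $|B|$ and $\eta$, multiplied by $d\sigma$, are finite measures on $Q$, which we denote by the same letters. Writing $B(\theta)=\tau|B(\theta)|$ with $|\tau|=1$, we have
\[
\eta(\theta)=\tfrac12|\tau-b^*(\theta)|^2\,|B(\theta)|.
\]
So $\eta(\theta)\ge0$, and $\int\eta(\theta)=0$ exactly when $B(\theta)=|B(\theta)|\,b^*(\theta)$.

Since $\eta+B\cdot b^*=|B|$, inequality \eqref{diss} is the same as
\begin{multline}\label{regroup}
e^{-r\theta}\int\eta(\theta)+\int_{Q_\theta}e^{-r\sigma}\Big[(r-c^*)\eta+A\cdot(P-|B|v^*)\Big]\\
\le\int\eta(0)+\int_{Q_\theta}e^{-r\sigma}\Big[\frac{|A|^2}{2}|B|+B\cdot L_2+P\cdot L_3\Big].
\end{multline}
The term $(r-c^*)\eta$ is nonnegative and may be discarded.

\subsection{Proofs of the two theorems}

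The two proofs are independent of each other.

\subsubsection*{Proof of Theorem \ref{thm1}}

Take $v^*=A=0$ and $b^*=\pm e_1$, a constant unit vector, so that $L_2=L_3=0$. Let $r_0\ge0$ be admissible for both signs, with $\lambda=1$. Adding the two inequalities \eqref{regroup} cancels $B\cdot e_1$ and gives
\begin{equation}\label{mass}
\int|B(\theta)|\le m:=e^{r_0T}\int|B_0|,\qquad 0\le\theta\le T.
\end{equation}

The measures of mass at most $m$ form a weak-* compact set. It is metrized by $\sum_{k\ge1}2^{-k}|\int\varphi_k\cdot(\mu-\nu)|$, where the $\varphi_k$ lie in the unit ball of $C^1$ and span a dense subspace of $C^0$. In this metric, the curves $B$ obeying ii) are equicontinuous. Conditions i), ii) and \eqref{mass} are convex and pass to weak-* limits. By the Arzel\`a--Ascoli and Banach--Alaoglu theorems, they define a convex, compact, metrizable set $\mathcal K$ of pairs $(B,P)$. Convergence in $\mathcal K$ means weak-* convergence of $P$, and of $B(\theta)$ uniformly in $\theta$. It implies weak-* convergence of both as measures on $Q$.

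It remains to show that iii) is a convex and closed condition in $\mathcal K$. Fix $\lambda,r,b^*,v^*,A$ as in iii). The right side of \eqref{diss} is then a constant. The left side has the form
\[
F_\theta(B,P)=G_\theta(B)+\int_{Q_\theta}g\cdot P,\qquad
G_\theta(B)=e^{-r\theta}\int\eta(\theta)+\int_{Q_\theta}\big(w|B|+f\cdot B\big),
\]
where $f,g,w$ are continuous and
\[
w=e^{-r\sigma}\big(r-c^*-A\cdot v^*-|A|^2/2\big)\ge0.
\]
A total variation with a continuous nonnegative weight is a supremum of weak-* continuous linear forms. Therefore $G_\theta(B)$ is convex in $B$, lower semicontinuous in $\theta$ and, by Fatou's lemma, lower semicontinuous in $B$. It is also bounded on $[0,T]\times\mathcal K$. Convexity of the solution set follows.

Now let $(B,P)$ be a limit in $\mathcal K$ of dissipative solutions. For $\theta=T$, inequality \eqref{diss} passes to the limit at once. For $\theta<T$, the indicator function of $Q_\theta$ is discontinuous on $Q$, so we first average the inequalities over the final times $s\in[\theta,\theta+h]$. The term in $P$ becomes $\int_Q\chi_h\,g\cdot P$, where $\chi_h(\sigma)=\min\{1,(\theta+h-\sigma)_+/h\}$ is continuous. Fatou's lemma now gives
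\[
\frac1h\int_\theta^{\theta+h}F_s(B,P)\,ds\le\int\eta(0),\qquad 0<h\le T-\theta.
\]
Since $s\mapsto\int_{Q_s}g\cdot P$ is right-continuous, $F_\theta(B,P)\le\liminf_{s\downarrow\theta}F_s(B,P)$. Letting $h\to0$ yields \eqref{diss}. \qed

\subsubsection*{Proof of Theorem \ref{thm2}}

Take $(b^*,v^*)=(b,v)$, $\lambda=1$ and any admissible $r$. Since $b\cdot v=\frac12(b\cdot\nabla)|b|^2=0$, system \eqref{noncons} says that $L_2=L_3=0$. By assumption, $\eta(0)=0$. Let $\varphi$ be a smooth vector field on $Q$. For every real $\varepsilon$ close enough to $0$, the trial function $A=\varepsilon e^{r\sigma}\varphi$ satisfies $|A|\le1$, and \eqref{regroup} gives
\begin{equation}\label{key}
e^{-r\theta}\int\eta(\theta)+\varepsilon\int_{Q_\theta}\varphi\cdot(P-|B|v)
\le\frac{\varepsilon^2}{2}\int_{Q}e^{r\sigma}|\varphi|^2|B|.
\end{equation}
For $\varepsilon=0$ we get $\int\eta(\theta)=0$, that is, $B(\theta)=|B(\theta)|\,b(\theta)$. Next take $\theta=T$, divide by $|\varepsilon|$ and let $\varepsilon\to0$ from each side. We get $\int_Q\varphi\cdot(P-|B|v)=0$ for every $\varphi$, so $P=|B|v$. \qed

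\subsection*{Remark 1: regularity of the trial functions}

Suppose that iii) is imposed only for $C^\infty$ trial functions. The proof of Theorem \ref{thm1} is unchanged, and so is that of Theorem \ref{thm2} when $(b,v)$ is $C^\infty$. If $(b,v)$ is only $C^1$, it is enough that $c^*$ be bounded on bounded subsets of $C^1$, as the constant \eqref{cstar} is.

Indeed, by smoothing and then normalizing, choose $C^\infty$ fields $(b_n,v_n)\to(b,v)$ in $C^1$ with $|b_n|=1$. With $\lambda=1$, a single $r$ is admissible for all $n$, and the corresponding $L_2,L_3$ tend to $0$ uniformly. Write \eqref{regroup} for $(b_n,v_n,\varepsilon e^{r\sigma}\varphi)$, discard $(r-c^*)\eta$ and let $n\to\infty$. This gives \eqref{key}.

\subsection*{Remark 2: stability}

Quantitative bounds do not require $K_\lambda$ either. Keep $(b^*,v^*)=(b,v)$ and $\lambda=1$, take an admissible $r\ge0$, and suppose now that $\int\eta(0)=\delta^2$ with $0<\delta\le1$. Apply \eqref{regroup} first with $A=0$, and then with $\theta=T$ and $A=\delta e^{r(\sigma-T)}\varphi$, where $\varphi$ is smooth and $|\varphi|\le1$. With $m$ as in \eqref{mass}, this gives
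\[
\int\eta(\theta)\le e^{r\theta}\delta^2,\qquad
\int_Q\big|P-|B|v\big|\le e^{rT}\Big(1+\frac{mT}{2}\Big)\delta.
\]

\section{Appendix: the relative entropy inequality as a Taylor formula}

Let $(B,P)$ be a smooth solution of \eqref{cons} with $\rho=|B|>0$. We check that it satisfies iii). Identity \eqref{taylor} below is, after integration, the relative entropy identity of \cite{BD}. Its analogue for loops moving by the linear heat equation is computed term by term in \cite[Appendix 1]{BD2}. Only the arrangement as a Taylor formula is ours.

Put $\tau=B/\rho$ and $u=P/\rho$. In this section $b,v$ stand for arbitrary trial functions $b^*,v^*$. For a vector field $\varphi$, let $(D\varphi)_{ij}=\partial_j\varphi_i$ and $W_\varphi=D\varphi-D\varphi^{\mathsf T}$. Differentiating $|\varphi|^2$ shows that
\begin{equation}\label{unit}
\varphi\cdot\partial_\theta\varphi=0,\qquad
\varphi\cdot W_\varphi z=-z\cdot(\varphi\cdot\nabla)\varphi
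\qquad\text{if }|\varphi|=1,\ z\in\R^d.
\end{equation}
Testing the three equations of \eqref{cons} with $\varphi$, $v$ and $b\cdot v$ respectively, we get
\begin{gather}
\frac{d}{d\theta}\int B\cdot\varphi=\int\rho\,\tau\cdot(\partial_\theta\varphi+W_\varphi u),\label{w1}\\
\int\rho\,(u\cdot v+\tau\cdot Dv\,\tau)=0,\qquad \int\rho\,\tau\cdot\nabla(b\cdot v)=0.\label{w2}
\end{gather}
The last two equations of \eqref{cons} also give $u=(\tau\cdot\nabla)\tau$. So \eqref{unit} and \eqref{w1}, with $\varphi=\tau$, yield $\frac{d}{d\theta}\int\rho=-\int\rho|u|^2$. Subtract \eqref{w1} with $\varphi=b$, and add the difference of the two integrals in \eqref{w2}. The result is
\[
\frac{d}{d\theta}\int\eta=\int\rho\,q(\tau,u),
\]
where, at each point of $Q$, $q$ is the quadratic polynomial on $\R^d\times\R^d$ given by
\[
q(y,z)=-|z|^2-y\cdot(\partial_\theta b+W_bz)+z\cdot v+y\cdot Dv\,y-y\cdot\nabla(b\cdot v).
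\]
We expand $q$ about $(b,v)$. By \eqref{unit} and $\nabla(b\cdot v)=Db^{\mathsf T}v+Dv^{\mathsf T}b$,
\[
q(b,v)=0,\qquad \nabla_yq(b,v)=L_2-L_1b,\qquad \nabla_zq(b,v)=L_3.
\]
Moreover $b\cdot L_2=|v|^2-v\cdot(b\cdot\nabla)b=-v\cdot L_3$. Taylor's formula therefore reads
\begin{multline}\label{taylor}
q(\tau,u)=\tau\cdot L_2+u\cdot L_3+(1-\tau\cdot b)L_1\\
-|u-v|^2-(\tau-b)\cdot W_b(u-v)+(\tau-b)\cdot Dv\,(\tau-b).
\end{multline}
Using operator norms for matrices, set
\begin{equation}\label{cstar}
c^*=\|L_1\|_\infty+\|W_b\|_\infty^2+2\|Dv\|_\infty.
\end{equation}
Young's inequality for the term in $W_b$, together with $\rho|\tau-b|^2=2\eta$, gives
\[
\frac{d}{d\theta}\int\eta+\frac12\int\rho|u-v|^2\le c^*\int\eta+\int(B\cdot L_2+P\cdot L_3).
\]
Finally, $\frac12|u-v|^2\ge A\cdot(u-v)-\frac12|A|^2$ for any $A$. Multiplying by $e^{-r\theta}$ and integrating in time, we obtain \eqref{regroup}, which is \eqref{diss}.

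\end{document}
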